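\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\V}{\mathcal V}
\newcommand{\PP}{\mathcal P}
\newcommand{\Sp}{\mathcal S}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\spn}[2]{\|#1\|_{(#2)\text{-}\mathrm{sparse}}}

\title[Optimal kernel classes for sparse bounds]{Optimal kernel classes for sparse bounds of maximal rough singular integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Omega\in L^1(S^{d-1})$ have mean zero and let $1<q<\infty$. We show that the maximal rough singular integral $T_\Omega^\ast$ has a $(1,q')$-sparse bound if and only if $\Omega\in L^q(S^{d-1})$, and that
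\[
 \spn{T_\Omega^\ast}{1,q'}\lesssim_d qq'\|\Omega\|_{L^q(S^{d-1})}.
\]
The factor $qq'$ is of optimal order. Earlier results at this exponent assumed $\Omega\in L^{q,1}\log L$, even for the nonmaximal operator. The same upper bound holds for $(p_1,p_2)$-sparse forms on the whole critical segment $1/p_1+1/p_2=2-1/q$, and at the end $(q',1)$ the domination is pointwise. In the interior of the segment the optimal rearrangement invariant class of kernels is $L^{q,\infty}$. All upper bounds are proved for the $\rho$-variation of the sharp truncations, $\rho>2$.
\end{abstract}

\maketitle

\section{Introduction and main results}

Fix $d\ge2$, and give $S^{d-1}$ its rotation invariant probability measure $\sigma$. For $\Omega\in L^1(S^{d-1})$ and a bounded, compactly supported $f$, put
\[
 K(y):=\frac{\Omega(y/|y|)}{|y|^d},\qquad
 T_{\Omega,t}f(x):=\int_{|y|>t}K(y)f(x-y)\,dy .
\]
When $\int\Omega\,d\sigma=0$, the limit as $t\to0$ defines the rough singular integral $T_\Omega$. We study the maximal truncation $T_\Omega^\ast f:=\sup_{t>0}|T_{\Omega,t}f|$ and the variation
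\[
 V^\rho_\Omega f(x):=\sup_{0<t_0<\dots<t_n}
 \Big(\sum_{i=1}^n|T_{\Omega,t_i}f(x)-T_{\Omega,t_{i-1}}f(x)|^\rho\Big)^{1/\rho},
 \qquad 2<\rho<\infty .
\]
Since $T_{\Omega,t}f(x)$ vanishes for large $t$, we have $|T_\Omega f|\le T^\ast_\Omega f\le V^\rho_\Omega f$.

For $\Omega\in L\log L$, all three operators are bounded on $L^p$, $1<p<\infty$, by \cite{CZ,CJRW}. They are also of weak type $(1,1)$. This is due to Seeger \cite{See} for $T_\Omega$, to Lai \cite{Lai} for $T^\ast_\Omega$, and to Bhojak and Shrivastava \cite{BS} for $V^\rho_\Omega$.

Sparse bounds are more sensitive to the size of $\Omega$. Write $\av{f}_{p,Q}:=(|Q|^{-1}\int_Q|f|^p)^{1/p}$ and $\av f_Q:=\av f_{1,Q}$. A family $\Sp$ of cubes is $\eta$-sparse if its members $Q$ have pairwise disjoint subsets of measure at least $\eta|Q|$. The norm $\spn{T}{p_1,p_2}$ is the infimum of those $C$ such that any two bounded, compactly supported functions $f,g$ admit a $1/2$-sparse family $\Sp$ with
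\[
 |\av{Tf,g}|\le C\Lambda_{\Sp,p_1,p_2}(f,g),\qquad
 \Lambda_{\Sp,p_1,p_2}(f,g):=\sum_{Q\in\Sp}|Q|\av f_{p_1,Q}\av g_{p_2,Q}.
\]

Conde-Alonso, Culiuc, Di Plinio, and Ou \cite{CCDO} obtained $(1,p)$-sparse bounds for $T_\Omega$, for all $p>1$ if $\Omega\in L^\infty$, and for $p\ge q'$ if $\Omega\in L^{q,1}\log L$. See also \cite{Ler19}, and \cite{CW} for nonconvolution kernels. For $T^\ast_\Omega$ with $\Omega$ bounded, Di Plinio, Hyt\"onen, and Li \cite{DHL} proved $(p,p)$-sparse bounds. The result closest to ours is that of Wu \cite[Theorem~1.1]{Wu}:
\begin{equation}\label{eq:Wu}
\begin{aligned}
 \spn{T^\ast_\Omega}{1,p}&\lesssim_d p'\|\Omega\|_\infty,&&1<p<\infty,\\
 \spn{T^\ast_\Omega}{1,p}&\lesssim_{d,q}p'\|\Omega\|_{L^{q,1}\log L},&&q'\le p<\infty.
\end{aligned}
\end{equation}
Honz\'ik and Lerner \cite{HL} have since shown that the factor $p'$ in the first line cannot be improved.

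For $\Omega\in L^q$, these results give $(1,p)$-sparse bounds only when $p>q'$. We reach $p=q'$, and we find the best class of kernels for every pair of exponents on the segment
\begin{equation}\label{eq:segment}
 1\le p_1,p_2<\infty,\qquad \frac1{p_1}+\frac1{p_2}=2-\frac1q ,
\end{equation}
whose ends are $(1,q')$ and $(q',1)$.

\begin{thm}\label{thm:main}
Let $1<q<\infty$ and $2<\rho<\infty$, assume \eqref{eq:segment}, and let $\Omega\in L^1(S^{d-1})$ have mean zero.
\begin{enumerate}
\item If $\Omega\in L^q(S^{d-1})$, then
\[
 \spn{V^\rho_\Omega}{p_1,p_2}\lesssim_{d,\rho}qq'\|\Omega\|_q .
\]
\item If $\Omega\in L^q(S^{d-1})$ and $f$ is bounded and compactly supported, then there is a $1/2$-sparse family $\Sp$ such that
\[
 V^\rho_\Omega f\lesssim_{d,\rho}qq'\|\Omega\|_q\sum_{Q\in\Sp}\av f_{q',3Q}\one_Q
 \quad\text{almost everywhere.}
\]
\item If $p_1,p_2>1$ and $\Omega\in L^{q,\infty}(S^{d-1})$, then
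\[
 \spn{V^\rho_\Omega}{p_1,p_2}\lesssim_{d,\rho,p_1,p_2}\|\Omega\|_{L^{q,\infty}} .
\]
\end{enumerate}
\end{thm}

Taking $\rho=3$ gives the same statements for $T^\ast_\Omega$ and $T_\Omega$. In particular,
\begin{equation}\label{eq:clean}
 \spn{T^\ast_\Omega}{1,p}\lesssim_d pp'\|\Omega\|_{L^{p'}(S^{d-1})},\qquad 1<p<\infty .
\end{equation}
Sparse forms increase with their exponents, so \eqref{eq:clean} contains both lines of \eqref{eq:Wu}. The next theorem shows that the hypotheses and the constant are the right ones.

\begin{thm}\label{thm:sharp}
Let $1<q<\infty$ and assume \eqref{eq:segment}.
\begin{enumerate}
\item If $\min\{p_1,p_2\}=1$, $\Omega\in L^1(S^{d-1})$, and $\spn{T^\ast_\Omega}{p_1,p_2}<\infty$, then $\Omega\in L^q(S^{d-1})$.
\item Every nonnegative $h\in L^1(S^{d-1})\setminus L^{q,\infty}(S^{d-1})$ has a rearrangement $h^\sharp$ such that $\spn{T^\ast_\Omega}{p_1,p_2}=\infty$ for $\Omega=h^\sharp-\int h\,d\sigma$.
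\item If $\min\{p_1,p_2\}=1$ or $q\ge2$, there is a bounded $\Omega\ne0$ of mean zero with
$\spn{T^\ast_\Omega}{p_1,p_2}\gtrsim_d qq'\|\Omega\|_q$.
\end{enumerate}
\end{thm}

Thus, for each individual $\Omega$ of mean zero, the $(1,q')$-sparse bound is equivalent to $\Omega\in L^q$. Part (2), applied with an exponent larger than $q$, shows that $1/p_1+1/p_2\le2-1/q$ is the exact range of sparse bounds for the class $L^q$. We do not determine the best constant at interior points of the segment as $q\to1$.

Chen, Liu, and Wang \cite{CLW} asked whether $V^\rho_\Omega$ is of weak type $(1,1)$ with $A_1$ weights when $\Omega$ is rough, and proved this for dyadic and for smooth truncations. Theorem~\ref{thm:main} gives it for the full family of sharp truncations.

\begin{cor}\label{cor:weighted}
Let $1<q\le\infty$ and $2<\rho<\infty$, and let $\Omega\in L^q(S^{d-1})$ have mean zero. Let $w\in A_1$, and if $q<\infty$ suppose also that $w\in RH_{q'}$. Then
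$\|V^\rho_\Omega f\|_{L^{1,\infty}(w)}\le C\|f\|_{L^1(w)}$
for all bounded, compactly supported $f$, with $C$ independent of $f$.
\end{cor}

\begin{proof}
By \cite[Theorem~1.4]{FN}, a sublinear operator with a $(1,p)$-sparse bound is of weak type $(1,1)$ with respect to each $w\in A_1\cap RH_p$. This settles $q<\infty$. The case $q=\infty$ follows because each $A_1$ weight satisfies some reverse H\"older inequality.
\end{proof}

\noindent\textit{Outline of the proof.}
In \cite{CCDO,Wu}, the part of $\Omega$ above the height $2^{\varepsilon s}$ is estimated in absolute value, where $s$ is the gap between the scales of the kernel and of the atoms. Summing these tails in $s$ produces the norm of $L^{q,1}\log L$. We do not truncate $\Omega$. Our main estimate, Lemma~\ref{lem:signed}, gives exponential decay in $s$ in terms of $\|\Omega\|_2$ alone. It uses Seeger's microlocal decomposition \cite{See}, but replaces the pointwise bounds for the sector kernels by the self-improving $L^2$ argument of Lemma~\ref{lem:positive}. Since the estimate is linear in $\Omega$, we can interpolate in $\Omega$ and the test function simultaneously. This gives the decay $2^{-cs/(qq')}$ in terms of $\|\Omega\|_q$.

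The atoms in Lemma~\ref{lem:signed} may be measures. Applied to differences of point masses, the lemma controls the oscillation of the large scales on stopping cubes. This yields the end $(q',1)$ and the pointwise bound, in the spirit of \cite{Ler16,LO}. The truncation parameter is handled by a packing estimate and the Rademacher--Menshov inequality. That device comes from Krause and Lacey \cite{KL}, and versions of it were used for rough kernels in \cite{Lai,BS,Wu,CLW}.

Section~\ref{sec:prelim} collects the tools. Parts (1) and (2) of Theorem~\ref{thm:main} are proved in Section~\ref{sec:Lq}, part (3) in Section~\ref{sec:weak}, and Theorem~\ref{thm:sharp} in Section~\ref{sec:sharp}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and dyadic cubes}
Unless indicated otherwise, implicit constants depend only on $d$ and $\rho$, and $f,g$ are bounded and compactly supported. We write $\av{f,g}=\int fg$. The Hardy--Littlewood maximal operator over cubes is $M$, and $M_pf=(M|f|^p)^{1/p}$. The standard grid of half-open dyadic cubes is $\D$, and $\ell(Q)$ is the side length of $Q$.

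We need two facts from \cite[Sections~3 and~6]{LN}. First, $\D$ splits into $3^d$ classes such that the triples $3J$ of the cubes in one class form a dyadic lattice. In particular, two such triples are nested or disjoint. Second, an $\eta$-sparse subfamily of a dyadic lattice is a union of $O(1/\eta)$ families that are $1/2$-sparse. Hence, for each $1/2$-sparse $\Sp\subset\D$, there is a $1/2$-sparse $\Sp'$ with
\begin{equation}\label{eq:triples}
 \sum_{Q\in\Sp}|Q|\av f_{p_1,3Q}\av g_{p_2,3Q}\lesssim\Lambda_{\Sp',p_1,p_2}(f,g).
\end{equation}

Let $K_j$ be the restriction of $K$ to $\{2^{j-1}<|y|\le2^j\}$. Given an integer $N\ge1$, put $t_{j,k}=2^{j-1}(1+k/N)$, and let $K_{j,k}$, $1\le k\le N$, be the restriction of $K$ to the shell $\{t_{j,k-1}<|y|\le t_{j,k}\}$. Polar coordinates give, uniformly in $1\le r\le\infty$,
\begin{equation}\label{eq:size}
 \|K_j\|_r\lesssim2^{-jd/r'}\|\Omega\|_r,\qquad
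 \|K_{j,k}\|_2\lesssim N^{-1/2}2^{-jd/2}\|\Omega\|_2 .
\end{equation}

\subsection{Variation and the Rademacher--Menshov inequality}
Let $\|a\|_{v^\rho(I)}$ denote the $\rho$-variation of a function $a$ on a set $I\subset\R$. This seminorm decreases with $\rho$. For $t_0<\dots<t_n$,
\begin{align}
 \|a\|_{v^\rho[t_0,t_n]}&\le\sum_i\|a\|_{v^\rho[t_{i-1},t_i]},\label{eq:subadd}\\
 \|a\|_{v^2[t_0,t_n]}&\lesssim\|a\|_{v^2\{t_0,\dots,t_n\}}
 +\Big(\sum_i\|a\|_{v^2[t_{i-1},t_i]}^2\Big)^{1/2}.\label{eq:longshort}
\end{align}
For \eqref{eq:longshort}, split each increment at the first and last of the points $t_i$ that it crosses. We abbreviate $T_t=T_{\Omega,t}$ and set
\[
 \V_If(x):=\|t\mapsto T_tf(x)\|_{v^\rho(I)}.
\]

By \cite{CJRW} (see also \cite{DiHL}), $V^\rho_\Omega$ is bounded on $L^2$ whenever $\rho>2$ and $\Omega\in L\log L$ has mean zero. Its operator norm is thus a finite seminorm on the Banach space of such $\Omega$, and it is lower semicontinuous by Fatou's lemma. The uniform boundedness principle gives
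\begin{equation}\label{eq:L2}
 \|V^\rho_\Omega\|_{L^2\to L^2}\lesssim\|\Omega\|_{L\log L}\lesssim q'\|\Omega\|_q,\qquad 1<q<\infty .
\end{equation}
The cancellation of $\Omega$ enters our upper bounds only through \eqref{eq:L2}.

The following form of the Rademacher--Menshov inequality is standard; see \cite{LL}.

\begin{lem}\label{lem:RM}
Suppose that $\|\sum_{u=1}^n\varepsilon_u\beta_u\|_2\le B$ for all signs $\varepsilon_u$. Then the $2$-variation of the partial sums $\sum_{u\le m}\beta_u$, $0\le m\le n$, has $L^2$ norm $O(B\log(2+n))$.
\end{lem}

\begin{proof}
An interval of integers is a disjoint union of dyadic intervals $I$, at most two of each length. So the variation is at most
\[
 \sqrt2\sum_{0\le i\le\log_2n}\Big(\sum_{|I|=2^i}\Big|\sum_{u\in I}\beta_u\Big|^2\Big)^{1/2}.
\]
Averaging over signs that are constant on the intervals of length $2^i$ bounds the $L^2$ norm of the $i$th square function by $B$.
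\end{proof}

\subsection{Trees and localized norms}
We use a finite version of the stopping collections of \cite{CCDO,DHL}. A \emph{tree} with top $Q_0\in\D$ is a finite family $\G$ of dyadic subcubes of $Q_0$ that contains $Q_0$ and the parent of each of its other members. Its \emph{leaves} are the children of members of $\G$ that do not belong to $\G$. They partition $Q_0$. Define
\[
 \V_\G f:=\sum_{L\text{ leaf}}\one_L\V_{[\ell(L),\ell(Q_0)]}f,\qquad
 [f]_p:=\max_{J\in\G}\av f_{p,3J}\quad(1\le p\le\infty).
\]
Both depend only on $f\one_{3Q_0}$. If $x$ lies in the leaf $L$ and $\ell(L)<2^j\le\ell(Q_0)$, then the dyadic cube $J\ni x$ of side $2^j$ belongs to $\G$, and $K_j(x-\cdot)$ vanishes outside $3J$.

\begin{lem}\label{lem:interp}
On each of two measurable spaces, let $\|h\|_{(r)}$ be the largest of the $L^r$ norms of $h$ with respect to a fixed finite set of probability measures. Let $\Phi$ be the supremum of the moduli of a family of bilinear forms on bounded measurable functions. Suppose that
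\[
 \Phi(h_1,h_2)\le A_\nu\|h_1\|_{(r_\nu)}\|h_2\|_{(u_\nu)},\qquad\nu=0,1,
\]
where $1\le r_\nu,u_\nu\le\infty$. If $0<\vartheta<1$, $r,u<\infty$, and $(\frac1r,\frac1u)=(1-\vartheta)(\frac1{r_0},\frac1{u_0})+\vartheta(\frac1{r_1},\frac1{u_1})$, then
$\Phi(h_1,h_2)\le A_0^{1-\vartheta}A_1^\vartheta\|h_1\|_{(r)}\|h_2\|_{(u)}$.
\end{lem}

\begin{proof}
Let $h_1$ be simple with $\|h_1\|_{(r)}=1$. The Riesz--Thorin family
$|h_1|^{r((1-z)/r_0+z/r_1)}\operatorname{sgn}h_1$
does not depend on the measure, so its $(r_\nu)$-norm is at most $1$ when $\operatorname{Re}z=\nu$. Treat $h_2$ likewise and apply the three lines theorem to each bilinear form. Bounded functions are uniform limits of simple ones.
\end{proof}

The lemma covers the norms $\|\Omega\|_r$ and $[f]_r$. We shall apply it to sums and integrals of variations. These are suprema of bilinear forms: select the points $t_i$, and a dual unit vector in $\ell^{\rho'}$ or $\ell^2$, measurably in $x$.

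\section{Sparse domination for angular kernels in \texorpdfstring{$L^q$}{Lq}}\label{sec:Lq}

A \emph{system of atoms} consists of a finite family $\PP\subset\D$ of disjoint cubes and complex measures $b_P$ carried by $P\in\PP$, with
\[
 b_P(P)=0,\qquad |b_P|(P)\le|P| .
\]
Discarding atoms, or multiplying them by unimodular constants, gives another system. We write
\[
 m(\PP):=\sum_{P\in\PP}|P|,\qquad b_j:=\sum_{\ell(P)=2^j}b_P,\qquad \gamma:=\frac1{10d+20}.
\]
In Sections~\ref{ss:positive}--\ref{ss:variation}, we fix a system of atoms and an integer $s\ge1$, and put $r_P:=2^s\ell(P)$.

\subsection{A positive-kernel estimate}\label{ss:positive}

\begin{lem}\label{lem:positive}
Let $B\subset\R^d$ be a compact symmetric convex set containing $\{|x|\le2^{-s}\}$. Suppose that each $H_P\ge0$ vanishes outside $r_PB$ and that $\|H_P\|_2\le a|r_PB|^{-1/2}$. Then
\[
 \Big\|\sum_{P\in\PP}H_P*|b_P|\Big\|_2\lesssim a\,m(\PP)^{1/2},
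\]
with a constant independent of $B$.
\end{lem}

\begin{proof}
Let $r$ range over the finitely many values of $r_P$, and set
\[
 F_r:=\sum_{r_P\le r}H_P*|b_P|,\qquad
 A:=\max_r\sup_{y\in\R^d}|rB|^{-1/2}\|F_r\|_{L^2(y+rB)}<\infty .
\]
For any $\PP'\subset\PP$, expand the square, order the scales, and apply Cauchy--Schwarz in $x$:
\begin{equation}\label{eq:boot}
\begin{aligned}
 \Big\|\sum_{P\in\PP'}H_P*|b_P|\Big\|_2^2
 &\le2\sum_{P\in\PP'}\iint H_P(x-y)F_{r_P}(x)\,dx\,d|b_P|(y)\\
 &\le2aA\,m(\PP').
\end{aligned}
\end{equation}
On $y+rB$, the only cubes that contribute to $F_r$ have $r_P\le r$ and meet $y+2rB$. Their diameters are at most $\sqrt d\,2^{-s}r$, so they lie in $y+(2+\sqrt d)rB$. Since they are disjoint, \eqref{eq:boot} applied to these cubes gives $A^2\le2(2+\sqrt d)^daA$. Hence $A\lesssim a$. Now take $\PP'=\PP$ in \eqref{eq:boot}.
\end{proof}

\subsection{Signed sums and the microlocal estimate}

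\begin{lem}\label{lem:signed}
Let $\Omega\in L^2(S^{d-1})$. For $P\in\PP$, let $I_P\subset[\frac12,1]$ be an interval and put $K_P(x):=K(x)\one_{I_P}(|x|/r_P)$. Then
\[
 \Big\|\sum_{P\in\PP}K_P*b_P\Big\|_2\lesssim2^{-\gamma s}\|\Omega\|_2\,m(\PP)^{1/2}.
\]
\end{lem}

\begin{proof}
Set $\delta:=2^{-2\gamma s}$, so that $2^{-s}=\delta^{5d+10}\le\delta$. We split the sum into three parts and bound each by $C\delta^{1/2}\|\Omega\|_2m(\PP)^{1/2}$.

\smallskip\noindent\emph{Radial smoothing.}
Let $\eta_P$ be the convolution of $\one_{I_P}$ with a standard mollifier supported in $(-\delta/8,\delta/8)$. Then $0\le\eta_P\le\one_{[1/4,2]}$ and $\|\eta_P\|_{C^n}\lesssim_n\delta^{-n}$. Moreover, $\eta_P=\one_{I_P}$ outside a set of length at most $\delta$. The kernel $\widetilde K_P(x):=K(x)\eta_P(|x|/r_P)$ therefore satisfies
\[
 \|K_P-\widetilde K_P\|_2\lesssim\delta^{1/2}r_P^{-d/2}\|\Omega\|_2 .
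\]
By Lemma~\ref{lem:positive} with $B=\{|x|\le2\}$, we may replace $K_P$ by $\widetilde K_P$.

Choose a maximal $\delta$-separated set $\{e_v\}\subset S^{d-1}$ and a measurable partition of the sphere into sets $E_v\subset\{|\theta-e_v|\le\delta\}$. Put $K_P^v(x):=\widetilde K_P(x)\one_{E_v}(x/|x|)$. Fix a smooth $\phi$ with $\one_{[-2,2]}\le\phi\le\one_{[-4,4]}$, and let $G_v$ be the Fourier multiplier with symbol
$\phi_v(\xi):=\phi(\delta^{-1}e_v\cdot\xi/|\xi|)$. Then
\[
 \sum_P\widetilde K_P*b_P=\sum_vG_vF^v+\sum_PR_P*b_P,
\]
where
\[
 F^v:=\sum_PK_P^v*b_P,\qquad R_P:=\sum_v(I-G_v)K_P^v .
\]

\smallskip\noindent\emph{The sector terms.}
The kernel $K^v_P$ vanishes outside $r_PB_v$, where
\[
 B_v:=\{x:|x\cdot e_v|\le2,\ |x-(x\cdot e_v)e_v|\le2\delta\},\qquad|B_v|\simeq\delta^{d-1}.
\]
Also, $\|K_P^v\|_2\lesssim r_P^{-d/2}\|\Omega\one_{E_v}\|_2$. Lemma~\ref{lem:positive} with $B=B_v$ gives
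\[
 \|F^v\|_2^2\lesssim\delta^{d-1}\|\Omega\one_{E_v}\|_2^2\,m(\PP).
\]
For each $\xi\neq0$, at most $C\delta^{2-d}$ of the points $e_v$ satisfy $|e_v\cdot\xi|\le4\delta|\xi|$. By Plancherel and Cauchy--Schwarz,
\[
 \Big\|\sum_vG_vF^v\Big\|_2^2\lesssim\delta^{2-d}\sum_v\|F^v\|_2^2\lesssim\delta\|\Omega\|_2^2\,m(\PP).
\]

\smallskip\noindent\emph{The remainder.}
Fix $P$ and write $R_P(x)=r_P^{-d}R(x/r_P)$. The symbols $\phi_v$ are homogeneous of degree zero, so
\[
 \widehat R(\xi)=c_d\sum_v(1-\phi_v(\xi))\int_{E_v}\Omega(\theta)u(\theta\cdot\xi)\,d\sigma(\theta),
\]
where $u(\tau):=\int\eta_P(t)e^{-2\pi it\tau}\,dt/t$. Integration by parts bounds $u$ and its first $d+1$ derivatives by $C\delta^{-2d-4}(1+|\tau|)^{-2d-4}$. If $\xi$ is in the support of $1-\phi_v$ and $\theta\in E_v$, then $|\theta\cdot\xi|\ge\delta|\xi|$. Finally, $|\partial^\alpha\phi_v(\xi)|\lesssim_\alpha(\delta|\xi|)^{-|\alpha|}$. Hence, with $D:=\delta^{-5d-9}\|\Omega\|_1$,
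\[
 |\partial^\alpha\widehat R(\xi)|\lesssim D|\xi|^{-|\alpha|}(1+|\xi|)^{-d-3},\qquad|\alpha|\le d+1 .
\]
Decompose $\widehat R$ smoothly into pieces supported where $|\xi|\simeq2^n$, and integrate by parts in each. This gives
\[
 |\nabla R(x)|\lesssim D\sum_{n\in\mathbb Z}\frac{2^{n(d+1)}}{(1+2^n)^{d+3}(1+2^n|x|)^{d+1}}
 \lesssim D(1+|x|)^{-d-1/2}.
\]
The measure $b_P$ has total mass zero, $\operatorname{diam}P=\sqrt d\,2^{-s}r_P$, and $2^{-s}D=\delta\|\Omega\|_1$. The mean value theorem now yields
\[
 |R_P*b_P|\lesssim\delta\|\Omega\|_1\sum_{n\ge0}2^{-n/2}(2^nr_P)^{-d}\one_{\{|x|\le2^nr_P\}}*|b_P| .
\]
For each $n$, apply Lemma~\ref{lem:positive} with $B=\{|x|\le2^n\}$ and $a\simeq1$. We obtain
$\|\sum_PR_P*b_P\|_2\lesssim\delta\|\Omega\|_1m(\PP)^{1/2}$, which completes the proof.
\end{proof}

\subsection{The Rademacher--Menshov reduction}\label{ss:variation}
Suppose now that the atoms are bounded functions, and define
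\begin{equation}\label{eq:As}
 A^s_t(x):=\sum_j\big(K_j\one_{\{|\cdot|>t\}}\big)*b_{j-s}(x),\qquad t>0 .
\end{equation}

\begin{lem}\label{lem:variation}
For $\Omega\in L^2(S^{d-1})$, the function $W(x):=\|t\mapsto A_t^s(x)\|_{v^2(0,\infty)}$ satisfies
\[
 \|W\|_2\lesssim2^{-\gamma s/4}\|\Omega\|_2\,m(\PP)^{1/2}.
\]
\end{lem}

\begin{proof}
Take $N:=\lceil2^{\gamma s/2}\rceil\le2^s$, and apply \eqref{eq:longshort} with the points $t_{j,k}$. We get
\begin{equation}\label{eq:Wsplit}
 W\lesssim\sum_{k=1}^NW_k+\Big(\sum_{j,k}\big(|K_{j,k}|*|b_{j-s}|\big)^2\Big)^{1/2},
\end{equation}
where $W_k$ is the $2$-variation of the sequence $n\mapsto\sum_{j>n}K_{j,k}*b_{j-s}$.

Since $2^{j-s}\le2^j/N$, the cubes of side $2^{j-s}$ that meet a translate of the shell supporting $K_{j,k}$ have total measure $O(2^{jd}/N)$. By Cauchy--Schwarz,
\[
 (|K_{j,k}|*|b_{j-s}|)^2\lesssim N^{-1}2^{jd}\,|K_{j,k}|^2*|b_{j-s}|.
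\]
Integrating and using \eqref{eq:size}, we bound the $L^2$ norm of the last term of \eqref{eq:Wsplit} by $CN^{-1/2}\|\Omega\|_2m(\PP)^{1/2}$. As $N^{-1/2}+Ns2^{-\gamma s}\lesssim2^{-\gamma s/4}$, it remains to prove
\begin{equation}\label{eq:Wk}
 \|W_k\|_2\lesssim s2^{-\gamma s}\|\Omega\|_2\,m(\PP)^{1/2}.
\end{equation}

Fix $k$. For $J\in\D$ of side $2^j$, set
\[
 \PP_J:=\{P\in\PP:P\subset J,\ \ell(P)=2^{j-s}\},\qquad
 F_J:=\sum_{P\in\PP_J}K_{j,k}*b_P .
\]
The families $\PP_J$ partition $\PP$, and $F_J$ vanishes outside $3J$. By the triangle inequality, we may keep only those $J$ that lie in one of the $3^d$ classes whose triples are nested or disjoint. Let $\mathcal J$ be the set of cubes in this class with $\PP_J\neq\emptyset$. Define
\[
 u(J):=\#\{J'\in\mathcal J:3J'\supseteq3J\},\qquad
 \beta_u:=\sum_{u(J)=u}F_J,\qquad U_u:=\bigcup_{u(J)=u}3J .
\]
The triples containing a given point form a chain, along which $u(J)=1,2,\dots$ as the side length strictly decreases. So the variation to be estimated equals that of the partial sums of $\sum_u\beta_u$.

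Put $u_0:=2\cdot3^d2^{sd}$. Each $J\in\mathcal J$ satisfies $|3J|\le\frac12u_0m(\PP_J)$. Therefore
\[
 \sum_{J\in\mathcal J}|3J|\le\tfrac12u_0m(\PP),\qquad
 \sum_{J\in\mathcal J,\ 3J\subset3J'}|3J|\le\tfrac12u_0|3J'|\quad(J'\in\mathcal J).
\]
Chebyshev's inequality gives $|U_{u_0}|\le\frac12m(\PP)$ and $|U_{u+u_0}|\le\frac12|U_u|$. Consequently, for each $n\ge0$, the atoms occurring in the block $nu_0<u\le(n+1)u_0$ live on cubes of total measure at most $2^{-n}m(\PP)$. By Lemma~\ref{lem:signed}, for all signs,
\[
 \Big\|\sum_{nu_0<u\le(n+1)u_0}\varepsilon_u\beta_u\Big\|_2
 \lesssim2^{-n/2}2^{-\gamma s}\|\Omega\|_2\,m(\PP)^{1/2}.
\]
Apply Lemma~\ref{lem:RM} to each block and sum in $n$. Since $\log(2+u_0)\lesssim s$, this proves \eqref{eq:Wk}.
\end{proof}

\subsection{The two localized testing estimates}
For the rest of this section, $1<q<\infty$ and $\Omega\in L^q(S^{d-1})$ has mean zero. Let $\G$ be a tree with top $Q_0$. The letter $L$ denotes its leaves.

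\begin{lem}\label{lem:first}
Every $f$ supported in $3Q_0$ can be written as $f_0+b$, with both terms supported in $3Q_0$, so that $\|f_0\|_\infty\le6^d[f]_1$ and, for all $g$,
\[
 \int\V_\G b\,|g|\lesssim qq'\|\Omega\|_q|Q_0|[f]_1[g]_{q'} .
\]
\end{lem}

\begin{proof}
Call $R\in\D$ \emph{adjacent} if $R\subset3J$ for some $J\in\G$ with $\ell(J)=\ell(R)$. The $3^d$ cubes of side $\ell(Q_0)$ that make up $3Q_0$ are adjacent, and so is the parent of every smaller adjacent cube. Hence the nonadjacent children of adjacent cubes form a finite partition $\PP$ of $3Q_0$. For $P\in\PP$ we have $\av f_P\le6^d[f]_1$. Since $P$ contains no adjacent cube,
\begin{equation}\label{eq:smaller}
 J\in\G,\quad P\cap3J\ne\emptyset\quad\Longrightarrow\quad\ell(P)<\ell(J).
\end{equation}
Let $f_0$ equal $|P|^{-1}\int_Pf$ on each $P$, and put $b:=f-f_0$ and $b_P:=b\one_P$. After normalizing $[f]_1=\frac126^{-d}$, the $b_P$ form a system of atoms with $m(\PP)=3^d|Q_0|$.

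By \eqref{eq:smaller}, for $x\in L$ the functions $T_tb(x)$ and $\sum_{s\ge1}A_t^s(x)$ have the same increments on $[\ell(L),\ell(Q_0)]$. Thus $\int\V_\G b\,|g|\le\sum_{s\ge1}\Phi_s(\Omega,g)$, where
\[
 \Phi_s(\Omega,g):=\sum_L\int_L\|t\mapsto A^s_t(x)\|_{v^2[\ell(L),\ell(Q_0)]}|g(x)|\,dx .
\]
Keep the atoms fixed and regard $\Phi_s$ as a function of $g$ and of an arbitrary $\Omega$, with no cancellation. Write $2^j=\ell(J)$. Young's inequality and \eqref{eq:size} give, uniformly in $1\le r\le\infty$,
\begin{equation}\label{eq:trivial}
\begin{aligned}
 \Phi_s(\Omega,g)&\le\sum_{J\in\G}\int_J(|K_j|*|b_{j-s}|)|g|
 \le\sum_{J\in\G}\|K_j\|_r\|b_{j-s}\one_{3J}\|_1\|g\one_J\|_{r'}\\
 &\lesssim\|\Omega\|_r[g]_{r'}\sum_j\|b_{j-s}\|_1
 \lesssim|Q_0|\|\Omega\|_r[g]_{r'} .
\end{aligned}
\end{equation}
On the other hand, Lemma~\ref{lem:variation} gives
\[
 \Phi_s(\Omega,g)\lesssim2^{-\gamma s/4}|Q_0|\|\Omega\|_2[g]_2 .
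\]
Use Lemma~\ref{lem:interp} to interpolate this with \eqref{eq:trivial}, taking $r=1$ if $q<2$ and $r=\infty$ if $q>2$. We obtain
\begin{equation}\label{eq:decay}
 \Phi_s(\Omega,g)\lesssim2^{-\gamma\vartheta s/4}|Q_0|\|\Omega\|_q[g]_{q'},\qquad\vartheta:=\frac2{\max\{q,q'\}} .
\end{equation}
This holds first for bounded $\Omega$, and then for $\Omega\in L^q$ by \eqref{eq:trivial} and density. Finally, $\sum_{s\ge1}2^{-\gamma\vartheta s/4}\lesssim1/\vartheta\le qq'$.
\end{proof}

\begin{lem}\label{lem:second}
For every $f$,
\[
 \sum_L|L|\sup_L\V_\G f\lesssim qq'\|\Omega\|_q|Q_0|[f]_{q'} .
\]
\end{lem}

\begin{proof}
We may assume that $f$ is supported in $3Q_0$. Apply Lemma~\ref{lem:first} with $g=\one_{3Q_0}$, and estimate $f_0$ by \eqref{eq:L2}. This gives
\begin{equation}\label{eq:average}
 \int\V_\G f\lesssim qq'\|\Omega\|_q|Q_0|[f]_1 .
\end{equation}
For a leaf $L$ and $s\ge1$, define $j=j(L,s)$ by $2^j=2^s\ell(L)$. If $2^j\le\ell(Q_0)$, set
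\[
 o_s(L):=\sup_{x,x'\in L}\|t\mapsto T_tf(x)-T_tf(x')\|_{v^2[2^{j-1},2^j]} .
\]
Otherwise set $o_s(L):=0$; such leaves are omitted from the sums for this $s$. By \eqref{eq:subadd},
\begin{equation}\label{eq:osc}
 \sup_L\V_\G f\le\av{\V_\G f}_L+\sum_{s\ge1}o_s(L).
\end{equation}
Put $\Psi_s(\Omega,f):=\sum_L|L|o_s(L)$, again for arbitrary $\Omega$. Since $o_s(L)\le2\sup_L|K_j|*|f|$, H\"older's inequality gives
\begin{equation}\label{eq:trivial2}
 \Psi_s(\Omega,f)\lesssim|Q_0|\|\Omega\|_r[f]_{r'},\qquad1\le r\le\infty .
\end{equation}

To gain decay at $r=2$, take $N:=\lceil2^{\gamma s/2}\rceil$ and fix points $x_L,x_L'\in L$. By \eqref{eq:longshort}, the variation at these points in the definition of $o_s(L)$ is at most a constant times
\[
 \sum_{k=1}^N|K_{j,k}*f(x_L)-K_{j,k}*f(x_L')|
 +\sup_{x\in L}\Big(\sum_{k=1}^N(|K_{j,k}|*|f|(x))^2\Big)^{1/2}.
\]
The shells are disjoint, so Cauchy--Schwarz and \eqref{eq:size} bound the second term by $CN^{-1/2}\|\Omega\|_2[f]_2$. For the first term, fix $k$. With $\delta_x$ the point mass at $x$ and $|\varepsilon_L|=1$, the measures
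\[
 b_L:=\tfrac12\varepsilon_L|L|(\delta_{x_L}-\delta_{x_L'})
\]
form a system of atoms on the leaves. For suitable $\varepsilon_L$,
\begin{align*}
 \sum_L|L|\,|K_{j,k}*f(x_L)-K_{j,k}*f(x_L')|
 &=2\Big\langle f,\sum_LK_{j,k}(-\,\cdot)*b_L\Big\rangle\\
 &\lesssim2^{-\gamma s}|Q_0|\|\Omega\|_2[f]_2 ,
\end{align*}
by Lemma~\ref{lem:signed} applied to $\Omega(-\theta)$. Sum in $k$ and take the supremum over the points. The result is
\[
 \Psi_s(\Omega,f)\lesssim2^{-\gamma s/4}|Q_0|\|\Omega\|_2[f]_2 .
\]
Interpolating with \eqref{eq:trivial2}, exactly as for \eqref{eq:decay}, gives
\[
 \sum_{s\ge1}\Psi_s(\Omega,f)\lesssim qq'|Q_0|\|\Omega\|_q[f]_{q'}.
\]
Together with \eqref{eq:average} and \eqref{eq:osc}, this proves the lemma.
\end{proof}

\begin{prop}\label{prop:local}
Assume \eqref{eq:segment}. Then, for all trees $\G$ and all $f,g$,
\begin{equation}\label{eq:local}
 \int\V_\G f\,|g|\le A|Q_0|[f]_{p_1}[g]_{p_2},
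\end{equation}
where $A=C_{d,\rho}\,qq'\|\Omega\|_q$.
\end{prop}

\begin{proof}
Each leaf satisfies $\av g_L\le6^d[g]_1$, so Lemma~\ref{lem:second} gives the case $(p_1,p_2)=(q',1)$. For the case $(1,q')$, write $f\one_{3Q_0}=f_0+b$ as in Lemma~\ref{lem:first}. That lemma handles $b$. The case already proved handles $f_0$, because $[f_0]_{q'}\le6^d[f]_1$ and $[g]_1\le[g]_{q'}$. The rest of the segment follows from Lemma~\ref{lem:interp}, applied in the variables $(f,g)$.
\end{proof}

\subsection{Completion of the argument for \texorpdfstring{$L^q$}{Lq} kernels}
By the weak type $(1,1)$ of $M$, there is $C_1=C_1(d)\ge1$ such that, for all $1\le p<\infty$, all $f$, and all $Q_0\in\D$,
\begin{equation}\label{eq:stop}
 \Big|\bigcup\big\{J\in\D:J\subset Q_0,\ \av f_{p,3J}>C_1\av f_{p,3Q_0}\big\}\Big|\le\tfrac14|Q_0| .
\end{equation}

\begin{lem}\label{lem:recursion}
Let $\Omega\in L\log L(S^{d-1})$ have mean zero, and let $1\le p_1,p_2<\infty$. Suppose that \eqref{eq:local} holds with some constant $A$ for all trees and all $f,g$. Then, given $f$ and $g$, each tree $\G$ contains a $1/2$-sparse family $\Sp$ with
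\begin{equation}\label{eq:treesparse}
 \int\V_\G f\,|g|\lesssim A\sum_{Q\in\Sp}|Q|\av f_{p_1,3Q}\av g_{p_2,3Q}.
\end{equation}
Moreover, $\spn{V^\rho_\Omega}{p_1,p_2}\lesssim A$.
\end{lem}

\begin{proof}
Let $\mathcal E$ consist of the maximal $J\in\G$ for which
\[
 \av f_{p_1,3J}>C_1\av f_{p_1,3Q_0}\quad\text{or}\quad\av g_{p_2,3J}>C_1\av g_{p_2,3Q_0}.
\]
By \eqref{eq:stop}, these cubes cover at most half of $Q_0$. The members of $\G$ contained in $J\in\mathcal E$ form a tree $\G_J$, and the remaining members form a tree $\G_0$ with top $Q_0$. By \eqref{eq:subadd},
\[
 \V_\G f\le\V_{\G_0}f+\sum_{J\in\mathcal E}\V_{\G_J}f .
\]
By \eqref{eq:local}, the first term contributes at most $C_1^2A|Q_0|\av f_{p_1,3Q_0}\av g_{p_2,3Q_0}$. Repeat the construction in each $\G_J$. The tops of the resulting trees form a $1/2$-sparse family, and \eqref{eq:treesparse} follows.

After a translation, the union of the supports of $f$ and $g$ lies in a cube $Q_0\in\D$ and has diameter at most $\ell(Q_0)$. Let $\G^n$ consist of all dyadic subcubes of $Q_0$ of side at least $2^{-n}\ell(Q_0)$. Then $\V_{\G^n}f$ increases to $V^\rho_\Omega f$ on the support of $g$. The integral $\int V^\rho_\Omega f\,|g|$ is finite by \eqref{eq:L2}, so it is at most $2\int\V_{\G^n}f\,|g|$ for some $n$. Now use \eqref{eq:treesparse} and \eqref{eq:triples}.
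\end{proof}

Proposition~\ref{prop:local} and Lemma~\ref{lem:recursion} prove Theorem~\ref{thm:main}(1).

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Fix $Q_0\in\D$ and put $\lambda:=qq'\|\Omega\|_q\av f_{q',3Q_0}$. We claim that there are disjoint dyadic cubes $L\subset Q_0$, covering at most half of $Q_0$, such that
\begin{equation}\label{eq:pointrec}
 \one_{Q_0}\V_{(0,\ell(Q_0)]}f\le C_2\lambda\one_{Q_0}+\sum_L\one_L\V_{(0,\ell(L)]}f,
\end{equation}
where $C_2=C_2(d,\rho)$. We may assume that $\lambda>0$. Select the maximal dyadic cubes $L\subset Q_0$ that satisfy at least one of the conditions
\begin{equation}\label{eq:select}
 \av f_{q',3L}>C_1\av f_{q',3Q_0},\qquad
 \sup_L\V_{[\ell(L)/2,\ell(Q_0)]}f>C_2\lambda .
\end{equation}
By maximality, a selected cube has $\av f_{q',3L}\le2^dC_1\av f_{q',3Q_0}$. If $C_2$ is large, H\"older's inequality and \eqref{eq:size} then give
\[
 \sup_L\V_{[\ell(L)/2,\ell(L)]}f\le\tfrac12C_2\lambda .
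\]
It follows that $Q_0$ is not selected. It also follows that a selected cube satisfying the second condition has $\sup_L\V_{[\ell(L),\ell(Q_0)]}f\ge\frac12C_2\lambda$.

Consider the tree of dyadic subcubes of $Q_0$ that have side at least $2^{-n}\ell(Q_0)$ and lie in no selected cube. On this tree $[f]_{q'}\le C_1\av f_{q',3Q_0}$, and each selected cube of side at least $2^{-n}\ell(Q_0)$ is a leaf. Apply Lemma~\ref{lem:second} and let $n\to\infty$. We find that the selected cubes satisfying the second condition have total measure $O(|Q_0|/C_2)$, which is at most $|Q_0|/4$ for large $C_2$. The other selected cubes are controlled by \eqref{eq:stop}.

The parent of a selected cube $L$ fails both conditions in \eqref{eq:select}, so $\V_{[\ell(L),\ell(Q_0)]}f\le C_2\lambda$ on $L$. Likewise, $\V_{(0,\ell(Q_0)]}f\le C_2\lambda$ at the points of $Q_0$ that lie in no selected cube. This proves \eqref{eq:pointrec}. Iteration gives a $1/2$-sparse family of subcubes of $Q_0$, including $Q_0$, whose sparse sum dominates $\V_{(0,\ell(Q_0)]}f$ almost everywhere on $Q_0$ in the required form. By translation and dilation, the same holds for every cube.

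As in \cite{Ler16}, partition $\R^d$ into cubes $R$ with $\operatorname{supp}f\subset3R$. To do so, take a cube $R_0$ containing the support, and divide each $3^{n+1}R_0\setminus3^nR_0$, $n\ge0$, into $3^d-1$ congruent cubes. For $x\in R$,
\[
 \V_{[\ell(R),\infty)}f(x)\le\int_{\ell(R)<|y|\le2\sqrt d\,\ell(R)}|K(y)f(x-y)|\,dy
 \lesssim\|\Omega\|_q\av f_{q',3R}.
\]
The union of the sparse families constructed in the cubes $R$ therefore has the required property.
\end{proof}

\section{Extension to angular kernels in \texorpdfstring{$L^{q,\infty}$}{weak Lq}}\label{sec:weak}

At an interior point of \eqref{eq:segment}, all three exponents can be perturbed. We combine this freedom with the fact that the family in \eqref{eq:treesparse} lies inside the given tree. Constants in this section may depend on $p_1$ and $p_2$, and a superscript on $\V_\G$ indicates the angular kernel.

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
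By Lemma~\ref{lem:recursion}, it suffices to show that $\int\V^\Omega_\G f\,|g|\lesssim|Q_0|$ whenever $\|\Omega\|_{L^{q,\infty}}=[f]_{p_1}=[g]_{p_2}=1$.

Let $\Delta_0:=[0,1]$ and $\Delta_k:=(2^{k-1},2^k]$ for $k\ge1$. Define
\begin{gather*}
 E_k:=\{x\in3Q_0:|f(x)|^{p_1}\in\Delta_k\},\qquad
 F_l:=\{x\in3Q_0:|g(x)|^{p_2}\in\Delta_l\},\\
 S_m:=\{\theta:|\Omega(\theta)|^q\in\Delta_m\},\qquad
 \Omega_m:=\Omega\one_{S_m}-\int_{S_m}\Omega\,d\sigma .
\end{gather*}
Each $\Omega_m$ has mean zero, $\sum_m\Omega_m=\Omega$ in $L^1$, and $\|\Omega_m\|_r\le4\cdot2^{m(1/q-1/r)}$ for $r\ge1$. Furthermore,
\begin{equation}\label{eq:mass}
 \sum_k2^k|E_k|+\sum_l2^l|F_l|\lesssim|Q_0| .
\end{equation}
By sublinearity, it is enough to sum the quantities
\[
 X_{k,l,m}:=\int_{F_l}\V_\G^{\Omega_m}(f\one_{E_k})\,|g|,\qquad k,l,m\ge0 .
\]

For $\varepsilon_1,\varepsilon_2\in\{-\varepsilon,\varepsilon\}$, define
\[
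 \frac1{r_1}=\frac1{p_1}+\varepsilon_1,\qquad
 \frac1{r_2}=\frac1{p_2}+\varepsilon_2,\qquad
 \frac1r=\frac1q-\varepsilon_1-\varepsilon_2 .
\]
Since $p_1,p_2>1$, we can fix $\varepsilon>0$ so that $1<r_1,r_2,r<\infty$ for all four choices. Then $\kappa:=1/r_1+1/r_2=2-1/r>1$.

Put $h:=2^k\one_{E_k}+2^l\one_{F_l}$. Our normalization gives $\av h_{3Q}\le4$ for every $Q\in\G$. Apply Proposition~\ref{prop:local} and \eqref{eq:treesparse} to $\Omega_m$ with the exponents $r_1,r_2,r$. For some $1/2$-sparse $\Sp\subset\G$,
\begin{align*}
 X_{k,l,m}&\lesssim\|\Omega_m\|_r\sum_{Q\in\Sp}|Q|\av{f\one_{E_k}}_{r_1,3Q}\av{g\one_{F_l}}_{r_2,3Q}\\
 &\lesssim2^{\varepsilon_1(m-k)+\varepsilon_2(m-l)}\sum_{Q\in\Sp}|Q|\av h_{3Q}^\kappa .
\end{align*}
Sparseness and the weak type $(1,1)$ of $M$ give
\[
 \sum_{Q\in\Sp}|Q|\av h_{3Q}^\kappa\le2\int\min\{4,Mh\}^\kappa
 \lesssim\|h\|_1\int_0^4\lambda^{\kappa-2}\,d\lambda\lesssim\|h\|_1 .
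\]
Choosing the signs of $\varepsilon_1$ and $\varepsilon_2$ according to $k,l,m$, we conclude that
\[
 X_{k,l,m}\lesssim2^{-\varepsilon|m-k|-\varepsilon|m-l|}\big(2^k|E_k|+2^l|F_l|\big).
\]
By \eqref{eq:mass}, the sum over $k,l,m$ is $O(|Q_0|)$.
\end{proof}

\section{Optimality}\label{sec:sharp}

We now prove Theorem~\ref{thm:sharp}. Write $C_\Omega:=\spn{T^\ast_\Omega}{p_1,p_2}$.

\subsection{The kernel classes}
Suppose that $f$ and $g$ are supported in $\{|x|\le4\}$, and that their supports are at distance at least $1/2$. A cube $Q$ that meets both supports has $\ell(Q)\gtrsim1$, and it contributes at most $|Q|^{-1/q'}\|f\|_{p_1}\|g\|_{p_2}$ to a sparse form. A sparse family contains $O(1)$ such cubes with side in any one interval $[2^n,2^{n+1})$. Therefore
\begin{equation}\label{eq:single}
 |\av{K*f,g}|\le\av{T^\ast_\Omega f,|g|}\lesssim_{d,q}C_\Omega\|f\|_{p_1}\|g\|_{p_2}.
\end{equation}

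\begin{proof}[Proof of Theorem~\ref{thm:sharp}(1) and (2)]
Let $p_1=1$. In \eqref{eq:single}, let $f$ run through an approximate identity at the origin. We get $|\int Kg|\lesssim_{d,q}C_\Omega\|g\|_{q'}$ for all bounded $g$ supported in $\{1\le|x|\le2\}$. By duality, $\Omega\in L^q$. If $p_2=1$, exchange the roles of $f$ and $g$. This proves (1).

For (2), let $h^\ast$ be the decreasing rearrangement of $h$ on $(0,1)$, let $e_1$ be the first coordinate vector, and put
\[
 h^\sharp(\theta):=h^\ast\big(\sigma\{\theta':|\theta'-e_1|<|\theta-e_1|\}\big).
\]
For small $\delta$, take $f=\one_R$ and $g=\one_{R+2e_1}$, where $R=[-\frac12,\frac12]\times[-\delta,\delta]^{d-1}$. If $x\in R+2e_1$ and $y\in R$, then $|x-y|\simeq1$ and the direction of $x-y$ is within $O(\delta)$ of $e_1$. So \eqref{eq:single} gives
\[
 \big(h^\ast(C\delta^{d-1})-\|h\|_1\big)_+\,\delta^{2(d-1)}\lesssim_{d,q}C_\Omega\,\delta^{(d-1)(2-1/q)} .
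\]
If $C_\Omega$ were finite, we would have $h^\ast(t)=O(t^{-1/q})$ as $t\to0$, that is, $h\in L^{q,\infty}$.
\end{proof}

\subsection{The constant}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(3)]
\emph{The case $q\ge2$.} Here $qq'\simeq q$. We use a lattice example of the kind in \cite[Section~7]{HL}, where the construction is credited to Honz\'ik. Let $N:=2^{\lceil q\rceil}$, $Z:=\{1,\dots,N\}^d$, and $\tau:=cN^{-d}$, with $c=c(d)$ small. Set
\[
 f:=\tau^{-d}\sum_{z\in Z}\one_{B(z,\tau)},\qquad
 g:=\tau^{-d}\sum_{z\in Z}\one_{B(z+e_1/2,\tau)} .
\]
The directions of $x-y$, for $x\in\operatorname{supp}g$ and $y\in\operatorname{supp}f$, lie in a union $E$ of at most $(2N)^d$ caps of radius $O(\tau)$. Thus $\sigma(E)\le1/2$ if $c$ is small. The function $\Omega:=\one_E-\sigma(E)$ has mean zero, $\|\Omega\|_q\le1$, and $\Omega\ge1/2$ on $E$. Hence
\[
 \av{T^\ast_\Omega f,g}\gtrsim\sum_{z,z'\in Z}(1+|z-z'|)^{-d}\gtrsim N^d\log N\gtrsim qN^d .
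\]
A cube $Q$ that meets both supports has $\ell(Q)\gtrsim1$, so it meets $O(\min\{|Q|,N^d\})$ of the balls. Since $1/p_1'+1/p_2'=1/q$ and $\tau^{-d/q}\lesssim1$,
\[
 \av f_{p_1,Q}\av g_{p_2,Q}\lesssim\tau^{-d/q}\min\{1,N^d/|Q|\}^{2-1/q}\lesssim\min\{1,N^d/|Q|\}^{3/2}.
\]
In a sparse family, the cubes of this kind with $\ell(Q)\le N$ have total measure $O(N^d)$. For each $n\ge0$, there are $O(1)$ of them with $\ell(Q)\simeq2^nN$. It follows that $\Lambda_{\Sp,p_1,p_2}(f,g)\lesssim N^d$, and so $C_\Omega\gtrsim q$.

\smallskip\noindent\emph{The case $q<2$ and $\min\{p_1,p_2\}=1$.} Here $qq'\simeq q'$. We use a theorem of Geiss, Montgomery-Smith, and Saksman \cite[Proposition~3.4]{GMS}, with Burkholder's value of the scalar UMD constant as recalled there. It states that a real, even multiplier $\mu\in C^\infty(\R^d\setminus\{0\})$, homogeneous of degree zero, has norm on $L^r$, $1<r<\infty$, at least
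\begin{equation}\label{eq:GMS}
 \tfrac14(\max\mu-\min\mu)\big(\max\{r,r'\}-1\big).
\end{equation}

Let $\delta:=2^{-q'}$. Choose a smooth even $\chi\ge0$ on the sphere, supported within distance $\delta$ of $\pm e_1$, with $\int\chi\,d\sigma=1$ and $\|\chi\|_\infty\lesssim\delta^{1-d}$. For $\Omega:=\chi-1$ we have $\|\Omega\|_q\le1+\|\chi\|_\infty^{1/q'}\lesssim1$. The multiplier of $T_\Omega$ is the smooth, real, even function
\[
 \mu(\xi)=c_d\int\Omega(\theta)\log\frac{|\xi|}{|\theta\cdot\xi|}\,d\sigma(\theta),
\]
and
\[
 \mu(e_2)-\mu(e_1)=c_d\int\chi(\theta)\log\frac{|\theta_1|}{|\theta_2|}\,d\sigma(\theta)\gtrsim q' .
\]
Choose $r'=2q'$ if $p_1=1$, and $r=2q'$ if $p_2=1$. Then \eqref{eq:GMS} gives $\|T_\Omega\|_{L^r\to L^r}\gtrsim(q')^2$. On the other hand, $M_{q'}$ has norm $O(1)$ on $L^{2q'}$, and $M$ has norm $O(q')$ on $L^{(2q')'}$. Thus
\[
 \Lambda_{\Sp,p_1,p_2}(f,g)\le2\int M_{p_1}f\,M_{p_2}g\lesssim q'\|f\|_r\|g\|_{r'} .
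\]
Since $|T_\Omega f|\le T^\ast_\Omega f$, we obtain $(q')^2\lesssim q'C_\Omega$. Hence $C_\Omega\gtrsim q'\gtrsim qq'\|\Omega\|_q$.
\end{proof}

\end{document}
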